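\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title[Fractional power nonlinearities and moments]{Inverse problems for fractional power nonlinearities by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the uniqueness theorems of Liimatainen, Lin, Salo and Tyni for the equation $\Delta u+q|u|^{r-1}u=0$, where $r>1$ is not an integer. The binomial series of $(1+t)^r$ does not terminate, so small boundary measurements give moments of $q$ of every order, and the Stone--Weierstrass theorem determines $q$. The proof needs no complex exponential solutions, no differentiability of the solution map and no result on the linearized Calder\'on problem. It works for nonnegative partial data on any compact connected Riemannian manifold with boundary. To cover polyhomogeneous nonlinearities with terms of integer order, we also give an elementary proof that products of harmonic functions with local boundary data are dense in a Euclidean domain.

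\medskip
\noindent{\bf Keywords.} Calder\'on problem, semilinear elliptic equations, partial data, nonnegative data, moments, Stone--Weierstrass theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the recovery of a potential in a semilinear elliptic equation whose nonlinearity is a fractional power. Our aim is to simplify the proofs in \cite{LLST22}. Throughout, $\Omega\subset\R^n$, $n\geq 2$, is a bounded connected open set with $C^\infty$ boundary, $0<\alpha<1$, and all functions are real valued. Fix a number $r>1$ that is \emph{fractional}, meaning not an integer. For $q\in C^\alpha(\ol\Omega)$ and small $f\in C^{2,\alpha}(\p\Omega)$, the problem
\begin{equation}\label{main_eq}
\begin{cases}
\Delta u+q(x)|u|^{r-1}u=0 & \text{ in }\Omega,\\
u=f & \text{ on }\p\Omega
\end{cases}
\end{equation}
has a unique small solution $u_f$ (Proposition \ref{prop_wp}). The \emph{Dirichlet-to-Neumann} (DN) map is $\Lambda_q(f)=\p_\nu u_f|_{\p\Omega}$, with $\nu$ the outward unit normal. In the statements below, ``small'' means $\norm{f}_{C^{2,\alpha}}<\delta$, for some $\delta>0$ that may be as small as one likes.

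\medskip
\noindent$\bullet$ \textbf{Inverse Problem 1:} Does $\Lambda_q$ determine $q$?
\medskip

Linearizing a nonlinear DN map is an idea of Isakov \cite{Isa93}. For integer powers, the problem was solved by higher order linearization in \cite{FO20,LLLS21a}, and with partial data in \cite{KU20,LLLS21b}. Later work treats measurements at one point \cite{ST22} and unbounded potentials \cite{Nur22}. Fractional powers were handled by Liimatainen, Lin, Salo and Tyni \cite{LLST22}. They differentiate the DN map $\lfloor r\rfloor$ times in H\"older spaces and take a rescaled limit. This reduces the problem to the density of products of two harmonic functions, which is due to Calder\'on \cite{Cal80} for full data and to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{FKSU09} for partial data.

The first result is \cite[Theorem 1.1]{LLST22}. There the restriction to nonnegative data is allowed for $n\geq3$, by a separate argument with Riesz potentials. Here one argument covers all cases.

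\begin{thm}[Full data]\label{thm1}
Let $r>1$ be fractional and $q_1,q_2\in C^\alpha(\ol\Omega)$. If $\Lambda_{q_1}(f)=\Lambda_{q_2}(f)$ for all small nonnegative $f\in C^\infty(\p\Omega)$, then $q_1=q_2$ in $\Omega$.
\end{thm}

The method is as follows. Put $q=q_1-q_2$. The first nonlinear term of $\Lambda_{q_j}(\eps f)$ as $\eps\to0$ shows that
\[
\int_\Omega q\,v^r\,dx=0\qquad\text{for all harmonic } v\geq0 .
\]
Take $v=1+t\,\xi\cdot x$ and expand in $t$. Since $r$ is fractional, no binomial coefficient $\binom rk$ is zero. Hence all moments of $q$ vanish, and $q=0$. In short, we differentiate only after passing to the limit, and only at positive functions, where $y^r$ is analytic. The fractional exponent then helps, because it supplies arbitrarily many factors.

Next let $\Gamma\subset\p\Omega$ be nonempty and relatively open, and write $\Lambda_q^\Gamma(f)=\Lambda_q(f)|_\Gamma$ for $f$ supported in $\Gamma$.

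\medskip
\noindent$\bullet$ \textbf{Inverse Problem 2:} Does $\Lambda_q^\Gamma$ determine $q$?
\medskip

\begin{thm}[Partial data]\label{thm2}
Let $r>1$ be fractional and $q_1,q_2\in C^\alpha(\ol\Omega)$. If $\Lambda^\Gamma_{q_1}(f)=\Lambda^\Gamma_{q_2}(f)$ for all small nonnegative $f\in C_c^\infty(\Gamma)$, then $q_1=q_2$ in $\Omega$.
\end{thm}

This contains \cite[Theorem 1.2]{LLST22}, and it answers for this problem the question raised there of whether nonnegative data suffice. The proof is the one sketched above, with $1$ replaced by a positive harmonic function $v_0$ and the linear functions replaced by quotients $h/v_0$ of harmonic functions. It does not use \cite{FKSU09}.

We also consider the equation $\Delta u+a(x,u)=0$, with partial DN map $\Lambda_a^\Gamma$, for the following nonlinearities.

\begin{defi}\label{def_phg}
Let $1<r_1<r_2<\cdots$ be real numbers. We call $a:\ol\Omega\times\R\to\R$ polyhomogeneous, and write $a\sim\sum_{l\geq1}b_l$, if there are $\kappa,C>0$ such that
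\begin{equation}\label{a_cond}
a(x,0)=0,\qquad \norm{a(\cdot,y)}_{C^\alpha}\leq C,\qquad |a(x,y)-a(x,z)|\leq C\rho^\kappa|y-z|
\end{equation}
whenever $|y|,|z|\leq\rho\leq1$, if each $b_l$ is continuous and positively homogeneous of degree $r_l$ in $y$, and if for every $N$
\[
a(x,y)=\sum_{l=1}^Nb_l(x,y)+o(|y|^{r_N})\quad\text{as }y\to0,\text{ uniformly in }x.
\]
\end{defi}

Every function that is polyhomogeneous in the sense of \cite{LLST22} satisfies these conditions, with $\kappa=r_1-1$. So the next result contains \cite[Theorem 1.3]{LLST22}.

\begin{thm}[Partial data for polyhomogeneous nonlinearities]\label{thm3}
Let $a_j\sim\sum_l b_{j,l}$, $j=1,2$, be polyhomogeneous with the same orders $r_l$. If $\Lambda^\Gamma_{a_1}(f)=\Lambda^\Gamma_{a_2}(f)$ for all small $f\in C_c^\infty(\Gamma)$ that do not change sign, then $b_{1,l}=b_{2,l}$ for every $l$.
\end{thm}

Here some $r_l$ may be integers, and then the binomial series terminates. For these terms we need the density theorem of \cite{FKSU09}. Its original proof uses the Segal--Bargmann transform and ideas from Kashiwara's watermelon theorem, and the extensions in \cite{SU16,BLU26} use analytic microlocal analysis. We prove it from scratch in Proposition \ref{prop_pairs}, again by moments, using the maximum principle and the addition formula for spherical harmonics.

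Finally, the proof of Theorem \ref{thm2} makes no use of Euclidean geometry.

\begin{thm}[Riemannian manifolds]\label{thm4}
Let $(M,g)$ be a compact connected smooth Riemannian manifold with smooth boundary and $\dim M\geq2$, and let $\Gamma\subset\p M$ be nonempty and open. Let $r>1$ be fractional and $q_1,q_2\in C^\alpha(M)$. If the partial DN maps of $\Delta_gu+q_j|u|^{r-1}u=0$ satisfy $\Lambda^\Gamma_{q_1}(f)=\Lambda^\Gamma_{q_2}(f)$ for all small nonnegative $f\in C_c^\infty(\Gamma)$, then $q_1=q_2$ in $M$.
\end{thm}

In \cite[Theorem 1.6]{LLST22} this is proved for transversally anisotropic manifolds, $r>3$, smooth potentials and full data. The two remaining results of that paper, its Theorems 1.4 and 1.5, first recover an obstacle or a conformal class from the linear DN map. We add nothing to those linear steps. The recovery of the nonlinearity that follows them is a case of Theorem \ref{thm3} or Theorem \ref{thm4}, respectively.

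Several of our ingredients have appeared before. A remark in \cite[Section 2]{LLST22} points out, for $1<r<2$, that one-parameter expansions could give other proofs of some full data results. Proposition \ref{prop_id} is an expansion of this kind. The closest work to our density argument is that of Liimatainen and Salo \cite{LS24}. They apply the Stone--Weierstrass theorem to the linearized Calder\'on problem on K\"ahler manifolds, and to products of four harmonic functions on conformally transversally anisotropic manifolds, with algebras generated by holomorphic and antiholomorphic functions. Separation of points by harmonic functions is the basis of the Poisson embedding \cite{LLS20}. Producing all monomials by differentiating a nonpolynomial function is familiar from approximation theory \cite{LLPS93}. In Proposition \ref{prop_pairs}, the use of an enlarged domain follows \cite{FKSU09}, Step 2 uses Phragm\'en's discontinuous factor as in the theorem on bounded moments \cite{Mik83}, and Step 3 is the device from Helgason's support theorem \cite[Chapter I]{Hel99}. As far as we know, the use of the quotients $h/v_0$ in the binomial series and the multipole estimate \eqref{moment_decay} are new in this subject.

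Section \ref{sec2} contains the forward problem, the integral identity and the density of fractional powers. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec3}, and Theorem \ref{thm4} in Section \ref{sec4}. For Theorem \ref{thm1} only Propositions \ref{prop_wp} and \ref{prop_id} are needed.

\section{Preliminaries}\label{sec2}

Let $(M,g)$ be as in Theorem \ref{thm4}, with interior $M^\circ$. The Euclidean case is $M=\ol\Omega$. We write $\norm{\cdot}$ for the supremum norm and $v_f$ for the harmonic function with boundary value $f$. For open $\Gamma\subset\p M$ we set
\[
\Harm(\Gamma)=\{v_f : f\in C_c^\infty(\Gamma)\}.
\]
Let $z=GF$ solve $-\Delta_gz=F$ with $z|_{\p M}=0$. By standard elliptic theory \cite[Chapters 6 and 9]{GT01}, $G$ is bounded from $C(M)$ to $C^1(M)$ and from $C^\alpha(M)$ to $C^{2,\alpha}(M)$.

\subsection{Well-posedness}
We consider functions $a$ on $M\times\R$ satisfying \eqref{a_cond}. This includes $a=q|y|^{r-1}y$, with $\kappa=r-1$.

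\begin{prop}[Well-posedness]\label{prop_wp}
There is $\delta>0$ such that for $f\in C^{2,\alpha}(\p M)$ with $\norm f\leq\delta$ the problem
\[
\Delta_gu+a(x,u)=0\ \text{ in }M,\qquad u|_{\p M}=f,
\]
has exactly one solution $u\in C^{2,\alpha}(M)$ with $\norm u\leq2\delta$. It satisfies
\begin{equation}\label{u_est}
\norm u\leq2\norm f,\qquad \norm{u-v_f}\leq C\norm f^{1+\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Solutions are fixed points of $Tu=v_f+G(a(\cdot,u))$. By \eqref{a_cond}, for small $\delta$ the map $T$ has Lipschitz constant at most $1/2$ on the ball $\{\norm u\leq2\delta\}$ of $C(M)$. Since $\norm{T0}=\norm f$ by the maximum principle, we have $\norm{Tu}\leq\norm f+\norm u/2$ there. So $T$ maps the ball into itself and has a unique fixed point $u$ in it, and $\norm u\leq2\norm f$. Then $\norm{u-v_f}\leq C\norm{a(\cdot,u)}\leq C\norm f^{1+\kappa}$. Finally $u=Tu\in C^1(M)$, so $a(\cdot,u)\in C^\alpha(M)$ and $u\in C^{2,\alpha}(M)$.
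\end{proof}

\subsection{Integral identity}

\begin{prop}[Integral identity]\label{prop_id}
Let $a_1,a_2$ satisfy \eqref{a_cond}, and suppose that
\[
a_1(x,y)-a_2(x,y)=b(x,y)+o(|y|^s)\quad\text{as }y\to0,\text{ uniformly in }x,
\]
where $b$ is continuous and positively homogeneous of degree $s>1$ in $y$. Let $f\in C_c^\infty(\Gamma)$. If $\Lambda^\Gamma_{a_1}(\eps f)=\Lambda^\Gamma_{a_2}(\eps f)$ for all small $\eps>0$, then
\begin{equation}\label{identity}
\int_M b(x,v_f)\,w\,dV=0\qquad\text{for all }w\in\Harm(\Gamma).
\end{equation}
\end{prop}

\begin{proof}
Let $u_j$ be the solution for $a_j$ with boundary value $\eps f$, and put
\[
F=a_1(\cdot,u_1)-a_2(\cdot,u_2),\qquad E=a_1(\cdot,u_1)-a_2(\cdot,u_1).
\]
Then $u_1-u_2=GF$, and Green's formula gives
\begin{equation}\label{green}
\int_MFw\,dV=-\int_{\p M}\p_\nu(u_1-u_2)\,w\,dS=0 .
\end{equation}
By \eqref{u_est}, $u_1/\eps\to v_f$ uniformly as $\eps\to0$. Hence $\eps^{-s}E=b(\cdot,u_1/\eps)+o(1)$ converges uniformly to $b(\cdot,v_f)$. By \eqref{a_cond} for $a_2$,
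\[
\norm{F-E}\leq C\eps^\kappa\norm{u_1-u_2}\leq C\eps^\kappa\norm F .
\]
For small $\eps$ this gives first $\norm F\leq2\norm E=O(\eps^s)$, and then $\norm{F-E}=o(\eps^s)$. Thus $\eps^{-s}F\to b(\cdot,v_f)$ uniformly, and \eqref{identity} follows from \eqref{green}.
\end{proof}

For $a_j=q_j|y|^{r-1}y$ and nonnegative data, \eqref{identity} reads
\begin{equation}\label{power_id}
\int_M(q_1-q_2)\,v^r\,w\,dV=0\qquad\text{for all }v,w\in\Harm(\Gamma)\text{ with }v\geq0 .
\end{equation}

\subsection{Fractional powers of harmonic functions}\label{sec23}
Given a nonempty open $\Gamma\subset\p M$, fix a nonzero $f_0\in C_c^\infty(\Gamma)$ with $f_0\geq0$, and put
\[
v_0=v_{f_0},\qquad \Gamma_0=\{f_0>0\}.
\]
By the strong maximum principle, $v_0>0$ in $M^\circ$. If $h\in\Harm(\Gamma_0)$, then $|h|\leq Cv_0$ on $\p M$ for some $C$, and hence in $M$. Therefore
\begin{equation}\label{cone}
h/v_0\text{ is bounded in }M^\circ,\quad\text{and}\quad 0\leq v_0+th\in\Harm(\Gamma)\text{ for small }|t|.
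\end{equation}

\begin{lem}\label{lem_sep}
The functions $h/v_0$, $h\in\Harm(\Gamma_0)$, separate the points of $M^\circ$.
\end{lem}

\begin{proof}
Suppose that they do not separate two points $x\neq y$. With $G(\cdot,\cdot)$ the Dirichlet Green function, let
\[
W=\frac{G(x,\cdot)}{v_0(x)}-\frac{G(y,\cdot)}{v_0(y)} .
\]
This function vanishes on $\p M$ and is harmonic in the connected set $M^\circ\setminus\{x,y\}$. Poisson's formula $h(x)=-\int_{\p M}\p_\nu G(x,\cdot)\,h\,dS$ shows that $\p_\nu W=0$ on $\Gamma_0$. A harmonic function on a connected manifold with zero Cauchy data on an open part of the boundary is zero, by unique continuation \cite{Aro57}. So $W=0$. This is impossible, since $W$ is unbounded near $x$.
\end{proof}

\begin{prop}[Density of fractional powers]\label{prop_frac}
Let $r>1$ be fractional and $q\in C(M)$. If $\int_Mq\,v^r\,dV=0$ for all nonnegative $v\in\Harm(\Gamma)$, then $q=0$.
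\end{prop}

\begin{proof}
Let $d\mu=q\,v_0^r\,dV$, a finite signed measure on $M^\circ$, and let $\phi=h/v_0$ with $h\in\Harm(\Gamma_0)$. By \eqref{cone}, for small $|t|$,
\[
0=\int_Mq\,(v_0+th)^r\,dV=\int(1+t\phi)^r\,d\mu=\sum_{k=0}^\infty\binom rk t^k\int\phi^k\,d\mu .
\]
No $\binom rk$ is zero, so $\int\phi^k\,d\mu=0$ for all $k\geq0$. The quotients $\phi$ form a vector space. Taking $\phi=t_1\phi_1+\dots+t_k\phi_k$ and looking at the coefficient of $t_1\cdots t_k$, we get $\int\phi_1\cdots\phi_k\,d\mu=0$. Thus $\mu$ annihilates the algebra $\mathcal A$ generated by $1$ and the quotients.

The algebra $\mathcal A$ consists of bounded continuous functions, and it separates points by Lemma \ref{lem_sep}. The Stone--Weierstrass theorem, applied on an exhaustion of $M^\circ$ by compact sets, gives $p_j\in\mathcal A$ with $p_j\to q$ pointwise in $M^\circ$. Let $\chi:\R\to\R$ be bounded and continuous with $\chi(t)=t$ for $|t|\leq\norm q$. Since each $p_j$ is bounded, $\chi(p_j)$ is a uniform limit of polynomials in $p_j$, and so $\int\chi(p_j)\,d\mu=0$. By dominated convergence,
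\[
0=\int q\,d\mu=\int_Mq^2v_0^r\,dV .
\]
Hence $q=0$.
\end{proof}

\section{Global uniqueness in Euclidean space}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $q=q_1-q_2$ and $\xi\in\R^n$. For small $|t|$ the harmonic function $v=1+t\,\xi\cdot x$ is positive on $\ol\Omega$. By \eqref{power_id} with $\Gamma=\p\Omega$ and $w=1$,
\[
0=\int_\Omega q\,(1+t\,\xi\cdot x)^r\,dx=\sum_{k=0}^\infty\binom rk t^k\int_\Omega q\,(\xi\cdot x)^k\,dx .
\]
No $\binom rk$ is zero, so $\int_\Omega q\,(\xi\cdot x)^k\,dx=0$ for all $k$ and $\xi$. Comparing coefficients in $\xi$ shows that $q$ is orthogonal to every polynomial. By the Weierstrass theorem, $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{power_id} with $w=v_0$, Proposition \ref{prop_frac} applies to the function $(q_1-q_2)v_0$. Since $v_0>0$ in $\Omega$, we get $q_1=q_2$.
\end{proof}

For Theorem \ref{thm3} we use the following result. The statement is due to \cite{FKSU09} for bounded $q$; for $q\in L^1$ see \cite{ST22} and the references there.

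\begin{prop}[Density of products]\label{prop_pairs}
Let $\Gamma\subset\p\Omega$ be nonempty and open, and let $q\in L^1(\Omega)$. If $\int_\Omega q\,h_1h_2\,dx=0$ for all $h_1,h_2\in\Harm(\Gamma)$, then $q=0$.
\end{prop}

\begin{proof}
Push $\p\Omega$ slightly outwards within a compact subset of $\Gamma$. This gives a bounded connected smooth domain $\wt\Omega\supset\Omega$ such that $\p\Omega\setminus\p\wt\Omega\Subset\Gamma$ and $\wt\Omega\setminus\ol\Omega$ contains an open ball $B$. Extend $q$ by zero, and suppose that its essential support $K$ is not empty. Put
\[
d(y)=\dist(y,K),\qquad D(y)=\dist(y,\p\wt\Omega).
\]
Let $U$ be the component of $\wt\Omega\setminus K$ that contains $B$. Since $\wt\Omega$ is connected and meets $K$, the set $U$ has a boundary point in $K\cap\wt\Omega$. At points of $U$ close to it we have $0<d<D$. So there are a nonempty open set $U_0\subset U$ and a number $R_0$ with
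\begin{equation}\label{radius}
d(y)<R_0<\sqrt{d(y)D(y)}\qquad\text{for }y\in U_0 .
\end{equation}
We show that $q=0$ in $B(y,R_0)$ for $y\in U_0$, which contradicts $d(y)<R_0$.

\medskip
{\it Step 1. Decay of moments.}
Let $k\geq1$ and $p=k+n-2$. Let $Y_1,\dots,Y_N$ be a real orthonormal basis of the spherical harmonics of degree $k$, for the normalized measure on the unit sphere. We use three classical facts \cite[Chapters 4 and 5]{ABR01}: $N\leq C_nk^{n-2}$, the addition formula $\sum_iY_i^2=N$ holds, and the multipoles
\[
m_{i,y}(x)=|x-y|^{-p}\,Y_i\Big(\frac{x-y}{|x-y|}\Big)
\]
are harmonic in $x$, and hence in $y$, for $x\neq y$. For $y\in U$, let $e_{i,y}$ be the harmonic function in $\wt\Omega$ equal to $m_{i,y}$ on $\p\wt\Omega$. By Poisson's formula, $e_{i,y}(x)$ is harmonic in $y$ as well. Since $|Y_i|\leq\sqrt N$, the maximum principle gives
\begin{equation}\label{bounds}
|m_{i,y}|\leq\sqrt N\,d(y)^{-p},\qquad |e_{i,y}|\leq\sqrt N\,D(y)^{-p}\qquad\text{on }K .
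\end{equation}
Consequently the function
\[
I(y,z)=\int_\Omega q\,(m_{i,y}-e_{i,y})(m_{i,z}-e_{i,z})\,dx
\]
is harmonic in each of $y,z\in U$. For $y\in B$ we have $(m_{i,y}-e_{i,y})|_{\ol\Omega}\in\Harm(\Gamma)$, so $I=0$ on $B\times B$. Analytic continuation in one variable at a time gives $I=0$ on $U\times U$.

Now let $y\in U_0$, so that $d(y)<D(y)$. From $I(y,y)=0$ and \eqref{bounds},
\[
\Big|\int_\Omega q\,m_{i,y}^2\,dx\Big|=\Big|\int_\Omega q\,(2m_{i,y}e_{i,y}-e_{i,y}^2)\,dx\Big|\leq3N\norm q_{L^1}\big(d(y)D(y)\big)^{-p}.
\]
Sum over $i$, use $\sum_im_{i,y}^2=N|x-y|^{-2p}$, and divide by $N$. We obtain
\begin{equation}\label{moment_decay}
\Big|\int_\Omega q(x)\,|x-y|^{-2p}\,dx\Big|\leq C\,p^{n-2}\big(d(y)D(y)\big)^{-p}
\end{equation}
for all integers $p\geq n-1$, with $C$ independent of $p$.

\medskip
{\it Step 2. Integrals over balls.}
Let $y\in U_0$ and $0<R\leq R_0$. The function $\tau(x)=R^2/|x-y|^2$ is bounded on $K$. By \eqref{radius} and \eqref{moment_decay}, the numbers $c_p=\int q\,\tau^p\,dx$ tend to zero. As $p\to\infty$, the functions $1-\exp(-\tau^p)$ converge boundedly and almost everywhere to the indicator function of $B(y,R)$. Hence
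\[
\int_{B(y,R)}q\,dx=\lim_{p\to\infty}\int q\,\big(1-\exp(-\tau^p)\big)\,dx=\lim_{p\to\infty}\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\,c_{jp}=0 .
\]

\medskip
{\it Step 3. Moving the centre.}
Suppose that $\varphi\in L^1(\R^n)$ has integral zero over all the balls $B(y,R)$ with $y\in U_0$ and $0<R\leq R_0$. Then for these $y$ and $R$,
\[
\int\varphi(x)\,(R^2-|x-y|^2)_+\,dx=\int_0^R2t\int_{B(y,t)}\varphi\,dx\,dt=0 .
\]
Differentiating in $y_i$ gives $\int_{B(y,R)}(x_i-y_i)\varphi\,dx=0$. So $x_i\varphi$ also has integral zero over all these balls. Starting from $\varphi=q$, which has compact support, we find by induction that $q$ is orthogonal on $B(y,R_0)$ to every polynomial. Thus $q=0$ in $B(y,R_0)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose not. Let $l$ be the least index for which $b=b_{1,l}-b_{2,l}$ is not identically zero, and put $s=r_l$. Then $a_1-a_2=b+o(|y|^s)$. Let $v_0$ and $\Gamma_0$ be as in Section \ref{sec23}, and let $h,w\in\Harm(\Gamma_0)$. By \eqref{cone} and homogeneity, Proposition \ref{prop_id} with $v_f=\pm(v_0+th)$ gives
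\[
\int_\Omega b(x,\pm1)\,v_0^s\,(1+th/v_0)^s\,w\,dx=0\qquad\text{for small }|t|.
\]
Differentiating at $t=0$ yields
\[
\int_\Omega b(x,\pm1)\,v_0^{s-1}\,h\,w\,dx=0 .
\]
By Proposition \ref{prop_pairs} for the set $\Gamma_0$, we have $b(x,\pm1)\,v_0^{s-1}=0$. So $b(x,\pm1)=0$, and $b=0$ by homogeneity. This is a contradiction.
\end{proof}

\begin{rmk}
If $s$ is fractional, Proposition \ref{prop_frac} can be applied to $b(x,\pm1)v_0$ instead. Thus Proposition \ref{prop_pairs} is needed only for terms of integer order.
\end{rmk}

\section{Global uniqueness in Riemannian manifolds}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm4}]
All of Section \ref{sec2} was proved on $(M,g)$. Identity \eqref{power_id} with $w=v_0$ and Proposition \ref{prop_frac} give $(q_1-q_2)v_0=0$. Hence $q_1=q_2$ in $M^\circ$, and in $M$ by continuity.
\end{proof}

\begin{rmk}
The DN maps enter only through \eqref{green}, and in Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} the function $w$ may be any one harmonic function that is smooth on $M$ and positive in $M^\circ$. So it is enough to measure the single number $\int_{\p M}\Lambda_q(f)\,\psi\,dS$ for each $f$. Here $\psi\geq0$ is a fixed nonzero smooth function, whose support may be disjoint from $\Gamma$. For results of this type with integer powers, see \cite{ST22}.
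\end{rmk}

\end{document}
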